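\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\newcommand{\defeq}{\coloneqq}
\newcommand{\type}{\mathsf{Type}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Iso}{\mathsf{Iso}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}

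\title{The Rezk completion for higher structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ahrens, Kapulkin and Shulman proved that every precategory can be made univalent in a universal way.
We determine how far this extends among structures with dependent sorts, a problem posed by Ahrens, North, Shulman and Tsementzis.
It fails in general: there is a consistent first-order theory without univalent models, and there is a non-invertible weak equivalence between univalent structures.
Our main theorem says that the models of a theory have unique univalent completions exactly when duplicating an element never changes the types of indiscernibilities.
The construction uses no truncation hypothesis, no choice, and no higher inductive type except propositional truncation.
As an application we obtain the Rezk completion of $(n,1)$-categories, with its full universal property, for every finite $n$, and for $n=\infty$ in two-level type theory with limits of towers.
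\end{abstract}

\maketitle

\section{Introduction}

In Univalent Foundations, two objects of a category can be compared by identity or by isomorphism, and the theory works best when these agree.
Many constructions do not produce categories with this property.
The remedy is the \emph{Rezk completion} of Ahrens, Kapulkin and Shulman \cite[Theorems 8.4 and 8.5]{AKS}: every precategory $A$ has a weak equivalence $A\to\widehat A$ to a univalent category, and every functor from $A$ to a univalent category extends uniquely to $\widehat A$.

This theorem has since been extended one kind of structure at a time, to bicategories \cite{AFMVW}, monoidal categories \cite{WMA}, enriched categories \cite{vdW}, and elementary topoi \cite{WvdW}.
These constructions start either from a Yoneda embedding for the structure at hand or from the completion of an underlying category.
When neither is available, existence is unclear even in dimension one; for duploids it is left open in \cite{Szilvasy}.

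The \emph{definition} of univalence, on the other hand, is available in great generality.
Building on Makkai's first-order logic with dependent sorts \cite{Makkai}, Ahrens, North, Shulman and Tsementzis \cite{HSIP,UP} associate to two elements $a,b$ of any dependently sorted structure a type $a\asymp b$ of \emph{indiscernibilities}.
For objects of a category this is the type of isomorphisms.
They call a structure univalent if identity and indiscernibility agree, and they ask for a universal way to make a structure univalent \cite[\S10]{HSIP}.

The purpose of this paper is to settle that problem for Makkai's signatures.
The relevant weak equivalences are the morphisms that are surjective on every sort, which we call \emph{covers}.
The answer has three parts.
\begin{enumerate}
\item A completion need not exist, and it need not be unique (Theorems \ref{thm:nomodel} and \ref{thm:nonunique}).
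\item For any class of structures closed under covers, unique completions exist if and only if adding a duplicate of one element never changes the types of indiscernibilities (Theorem \ref{thm:main}).
We call such a class \emph{stable}.
\item The class of $(n,1)$-precategories is stable for $1\le n\le\infty$, and its completions are universal for all functors and all transformations between them (Theorems \ref{thm:higher} and \ref{thm:higher-up}).
The case $n=1$ is the theorem of \cite{AKS}.
\end{enumerate}
Stability is often easy to check.
It holds whenever indiscernibilities are described by a notion of isomorphism definable in the structure, and it holds for duploids.

As in \cite{AKS}, the completion is the image of a Yoneda map.
A general structure has no presheaves, so we use its extensions by one new element, an element $a$ being sent to the extension by a duplicate of $a$.
By definition, the identity types of the image are the types of indiscernibilities.
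The difficulty is to put the rest of the structure on this image, which appears to require coherence conditions in every dimension.
We avoid them by a locality principle (Lemma \ref{lem:local}): a problem that has a unique solution over every finite tuple of elements has a unique solution globally.

For Segal spaces, the completion in (iii) is due to Rezk \cite{Rezk}; Stenzel \cite{Stenzel} relates it to univalence in model-categorical semantics.
What is new in (iii) is a construction inside type theory, without geometric realization or any localization argument.

\subsection*{Outline of the paper}
After fixing the foundations in \S\ref{sec:review}, we recall structures and indiscernibility in \S\ref{sec:structures} and give the counterexamples in \S\ref{sec:counter}.
The locality principle is proved in \S\ref{sec:finitary} and yields tests for stability in \S\ref{sec:stability}.
In \S\S\ref{sec:yoneda}--\ref{sec:rezk} we prove a Yoneda lemma and the main theorem, which \S\ref{sec:higher} applies to higher categories.

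\section{Review of two-level type theory}\label{sec:review}

We argue informally in the style of \cite{HoTT}, with univalent universes and propositional truncation.
In particular, ``merely'' indicates truncation, surjections need not split, and an \emph{embedding} is a map inducing equivalences on identity types.
Statements are made at all universe levels, and an object asserted to exist may live in a larger universe; see Remark \ref{rmk:size}.

Like \cite{HSIP}, we use two-level type theory \cite{ACKS} to treat all signatures at once.
It adds to homotopy type theory an outer level with a \emph{strict equality}, strict natural numbers and strict finite sums.
The word ``type'' means an inner type, and $=$ is the inner identity type unless we say ``strictly''.
A \emph{finite set} is always a strictly finite one.

A \emph{formal sum} is a strict sum of finitely many types; finite sets are examples.
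A product of types indexed by a formal sum is a finite product of $\Pi$-types, hence a type.
It is equivalent to the product indexed by the corresponding inner coproduct.
Formal sums will serve only to index products, so we pass freely between the two kinds of sum.
The advantage of formal sums is that their copairings $[f,g]$ satisfy the usual equations strictly.

For infinite signatures, and only for those, we assume the \emph{tower axiom} \cite[\S2.4]{ACKS}: the strict limit of a sequence of types $T_{k+1}\defeq\sum_{t:T_k}Q_k(t)$, indexed by the strict natural numbers, is a type in the same universe, and is contractible if every $T_k$ is.
It follows as usual that levelwise equivalences of towers induce equivalences of limits.

\section{Structures and indiscernibility}\label{sec:structures}

Signatures and covers go back to Makkai \cite{Makkai}, and indiscernibility to \cite{HSIP}.
We make one addition: we may complete only an initial segment of the sorts.

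\begin{defn}
A \textbf{signature} is a finite or infinite sequence of \emph{sorts} $K_1,K_2,\dots$, together with a strict natural number $r$ not exceeding its length.
Each sort $K$ has a \emph{boundary} $\partial K$, which is a context in the earlier sorts.
A \emph{context} is a finite list of variables, each declared to have some sort applied to earlier variables matching the boundary of that sort.

A \textbf{structure} $M$ consists of a family $M_K:M(\partial K)\to\type$ for each sort $K$, where $M(\Gamma)$ is the iterated $\Sigma$-type of values for the variables of $\Gamma$.
A \textbf{morphism} $f:\Hom(M,N)$ consists of maps $M_K(x)\to N_K(fx)$ for all $K$ and $x:M(\partial K)$.
\end{defn}

For example, the signature of categories has sorts $O$ of objects and $A(x,y)$ of arrows, and sorts $T(f,g,h)$, $I(f)$, $E(f,g)$ expressing that $h$ is the composite of $f$ and $g$, that $f$ is an identity, and that $f$ equals $g$.

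A morphism is \emph{surjective at $K$}, or an \emph{equivalence at $K$}, if all the maps $M_K(x)\to N_K(fx)$ are.
It is an \emph{isomorphism} if it is an equivalence at every sort.
By univalence, isomorphisms are the same as identifications.

Given $i$, we write a structure as $M=(M_{\le i},m)$.
Here $M_{\le i}$ consists of the first $i$ sorts, and $m$ lies in the type $S(M_{\le i})$ of interpretations of the later sorts.
A morphism $f:C\to C'$ of structures for the first $i$ sorts induces, by substitution, a pullback map $f^*:S(C')\to S(C)$, which is strictly functorial in $f$.

\begin{defn}
For $0\le i\le r$, an \textbf{$i$-cover} is a morphism that is surjective at $K_1,\dots,K_i$ and an equivalence at all later sorts.
It is \textbf{elementary} if it is the identity on $K_1,\dots,K_{i-1}$.
A \textbf{cover} is an $r$-cover, and $\Cov(M,N)$ is the type of covers.
\end{defn}

When $r$ is the number of sorts, covers are the surjective weak equivalences of \cite{UP}.
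When $r=1$, they generalize the fully faithful functors that are surjective on objects.
Every weak equivalence from a precategory to a univalent category is such a functor.

\begin{lem}\label{lem:factor}
For $i\ge1$, the type of $i$-covers out of $M$, with varying codomain, is equivalent to the type of pairs of an elementary $i$-cover $M\to M'$ and an $(i-1)$-cover out of $M'$.
\end{lem}
\begin{proof}
By univalence, an $(i-1)$-cover $M'\to N$ with $M'_{\le i-1}$ given to be $M_{\le i-1}$ amounts to $N$ and a sortwise surjection $f:M_{\le i-1}\to N_{\le i-1}$, the rest of $M'$ being pulled back from $N$.
An elementary $i$-cover from $M$ to this pullback consists exactly of the remaining components of an $i$-cover $M\to N$ extending $f$.
\end{proof}

\begin{defn}
A \textbf{theory} is a mere property of structures which holds of the domain of a cover if and only if it holds of the codomain.
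The structures having the property are its \textbf{models}.
\end{defn}

Any first-order sentence with dependent sorts and without equality defines a theory \cite{Makkai}.
This follows by induction on formulas, using surjectivity for the quantifiers.

Now fix $K\defeq K_i$ with $i\le r$, a structure $M=(C,m)$ with $C\defeq M_{\le i}$, and $x:M(\partial K)$.
Let $C[x]$ be $C$ with its last sort replaced by $x'\mapsto C_K(x')+(x=x')$.
It has a new element $\ast$ over $x$.
Each $a:M_K(x)$ gives a retraction $[1,a]:C[x]\to C$ sending $\ast$ to $a$.

\begin{defn}
The type $\Ext_M(x)$ of \textbf{extensions} is the fiber of the restriction $S(C[x])\to S(C)$ over $m$.
The \textbf{Yoneda map} is
\[\y:M_K(x)\to\Ext_M(x),\qquad \y a\defeq[1,a]^*m,\]
and $\Rep_M(x)$ is its image.
The type of \textbf{indiscernibilities} is
\[(a\asymp b)\defeq(\y a=\y b).\]
We say $M$ is \textbf{univalent at $i$} if $\y$ is an embedding for every $x$.
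It is \textbf{univalent above $i$} if it is univalent at $i+1,\dots,r$, and \textbf{univalent} if it is univalent above $0$.
\end{defn}

Explicitly, an extension assigns a type to each boundary of a later sort that involves a new element.
An identification of extensions assigns an equivalence to each such boundary, so that it is an isomorphism which is the identity on $C[x]$ and on $M$.

We write $M_a\defeq(C[x],\y a)$.
The evident elementary $i$-cover $\pi:M_a\to M$ is the \textbf{duplication} of $a$.
It has a section $\iota$.

An $i$-cover $p:A\to B$ induces by pullback a map $p^*:\Ext_B(px)\to\Ext_A(x)$.
These maps respect composition up to homotopy, and
\begin{equation}\label{eq:py}
p^*\y(pa)=\y a.
\end{equation}
We say that $p$ \emph{preserves indiscernibility at $i$} if the resulting maps $(pa\asymp pb)\to(a\asymp b)$ are all equivalences.
Since $p$ is surjective, this says that each $p^*:\Rep_B(px)\to\Rep_A(x)$ is an equivalence.

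\begin{defn}
A theory is \textbf{stable at $i$} if every $i$-cover onto a model univalent above $i$ preserves indiscernibility at $i$.
It is \textbf{stable} if it is stable at $1,\dots,r$.
\end{defn}

The restriction to models univalent above $i$ is the usual one: indiscernibilities between objects of a category are isomorphisms only once the arrows form sets with the correct equality.

\begin{lem}\label{lem:transfer}
Suppose a theory is stable at $i+1,\dots,r$, and let $p:A\to B$ be an $i$-cover between models.
Then $A$ is univalent above $i$ if and only if $B$ is.
\end{lem}
\begin{proof}
Let $i<k\le r$, and suppose by downward induction that both are univalent above $k$.
Since $p$ is also a $k$-cover, we have $\y=p^*\circ\y\circ p$ at the sort $K_k$.
Here $p$ is an equivalence, and $p^*$ is an equivalence between the images.
So one Yoneda map is an embedding exactly when the other is.
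\end{proof}

\section{Two counterexamples}\label{sec:counter}

In this section $r$ is the number of sorts, so that univalence is exactly that of \cite{HSIP,UP}.
Note that a sort on which nothing depends is univalent just when it consists of mere propositions.

\begin{thm}\label{thm:nomodel}
There is a finitely axiomatized first-order theory which has a finite model but no univalent model.
In particular, there is a finite structure which is not connected to any univalent structure by a zigzag of covers.
\end{thm}
\begin{proof}
Take sorts $O$, $A(x,y)$ and $E(f,g)$, the last for $f,g:A(x,y)$.
The axioms say that $O$ is merely inhabited and that $E$ is an equivalence relation with exactly two classes on each $A(x,y)$.
The graph with one vertex and two loops is a model.

Suppose we have a univalent model.
Then $E$ consists of mere propositions.
If $E(f,g)$ holds, then so does $E(\gamma_*f,\gamma_*g)$ for every path $\gamma$ out of the boundary $(x,y)$.
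Thus replacing $f$ by $g$ changes no instance of $E$, so $f\asymp g$, and hence $f=g$.
A type with a reflexive mere relation implying identity is a set \cite[Theorem 7.2.2]{HoTT}.
So each $A(x,y)$ is a two-element set and $E$ is its equality.

An indiscernibility between $a,b:O$ therefore consists of bijections
\[\phi_x:A(x,a)\simeq A(x,b),\quad \psi_y:A(a,y)\simeq A(b,y),\quad \xi:A(a,a)\simeq A(b,b),\]
subject to no conditions.
By path induction, those which come from identifications satisfy $\xi=\psi_b\circ\phi_a$.
Now take $b\defeq a$, let all $\phi_x$ and $\psi_y$ be identities, and let $\xi$ exchange the two loops.
This indiscernibility comes from no identification, a contradiction.
\end{proof}

It is shown in \cite{HSIP,UP} that \emph{split} surjective weak equivalences between univalent structures are isomorphisms, and it is asked there whether splitness is needed.
The next theorem shows that it is.
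For this example only, we allow the higher inductive types used in the standard treatment of cohomology.

\begin{thm}\label{thm:nonunique}
There is a cover $M\to N$ between univalent structures that are not isomorphic.
\end{thm}
\begin{proof}
Take two sorts $X,Y$, followed by the five sorts of categories, all depending on parameters $x:X$ and $y:Y$.
A family $G$ of 1-types over $X\times Y$ determines a structure, with $O(x,y)\defeq G(x,y)$, with paths as arrows, and with the evident mere relations $T,I,E$.

Any such structure is univalent at $T$, $I$ and $E$.
For arrows, $f\asymp g$ is a mere proposition implying $E(f,g)$, so it is univalent at $A$.
Next let $o,o':G(z)$.
The new objects over $z'$ are indexed by paths $\gamma:z=z'$.
An indiscernibility $o\asymp o'$ is, for each $z'$, an isomorphism between the two enlarged pregroupoids that fixes all objects and all old arrows.
Such an isomorphism is conjugation by a unique family of arrows $\gamma_*o\to\gamma_*o'$.
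Hence
\[(o\asymp o')\simeq\prod_{z'}\prod_{\gamma:z=z'}(\gamma_*o=\gamma_*o')\simeq(o=o'),\]
and the structure is univalent at $O$.
Finally, $x\asymp x'$ is $\prod_y\big(G(x,y)\simeq G(x',y)\big)$.
So univalence at $X$ says that $x\mapsto G(x,-)$ is an embedding, and similarly for $Y$.

Let $\BB\defeq K(\ZZ/2,1)$, and let $\KK$ be the component of $\BB$ in the universe.
Since $\ZZ/2$ has no nontrivial automorphism, evaluation at the base point is an equivalence $(\BB\simeq\BB)\to\BB$.
Thus $\KK$ is a $K(\ZZ/2,2)$.
We use its addition and the cup product $\smile:\BB\times\BB\to\KK$ (see \cite{LM}).
This product is commutative and pointed in each variable, and on loops $\alpha\mapsto\alpha\smile\beta$ induces the map $\ZZ/2\to\BB$ given by $k\mapsto k\beta$.
Define
\begin{align*}
M:&\quad X=Y\defeq\KK, & G(s,t)&\defeq s+t,\\
N:&\quad X=Y\defeq\KK\times\BB, & G((s,\alpha),(t,\beta))&\defeq s+t+(\alpha\smile\beta).
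\end{align*}
For pointed connected $Y$, we have $(Y\to\KK)\simeq\KK\times(Y\to_*\KK)$, and the loop space of the second factor is $(Y\to_*\BB)\simeq\hom(\pi_1Y,\ZZ/2)$.

In $N$, after subtracting the fixed function $(t,\beta)\mapsto t$, the map $x\mapsto G(x,-)$ becomes the product of $1_\KK$ with $\alpha\mapsto\alpha\smile\mathsf{pr}_2$.
On loops the latter is the bijection $\ZZ/2\to\hom(\ZZ/2,\ZZ/2)$.
As $\BB$ is connected, it is an embedding.
In $M$ the same argument applies, with the bijection $0\to\hom(0,\ZZ/2)$.
By symmetry in $X$ and $Y$, both structures are univalent.

The map $s\mapsto(s,0)$ is surjective because $\KK\times\BB$ is connected, and it pulls the second family $G$ back to the first.
So it defines a cover $M\to N$.
But $\KK$ and $\KK\times\BB$ have different fundamental groups.
\end{proof}

\section{Finitary presheaves}\label{sec:finitary}

Fix a type $W$, and consider formal sums $Z$ with a map $g:Z\to W$, and maps between them commuting strictly over $W$.
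A \emph{presheaf over $W$} is a strict contravariant functor $F$ from these to types.
We often write $F(Z)$ for $F(Z,g)$.

\begin{defn}
Let $F$ be a presheaf, $V$ a finite set, and $Q(b,t)$ a type depending on $b:V\to W$ and $t:F(V,b)$.
The presheaf
\[F'(Z,g)\defeq\sum_{t:F(Z,g)}\ \prod_{c:V\to Z}Q(gc,c^*t)\]
is said to arise from $F$ by a \textbf{step} of \textbf{arity} $V$.
A presheaf is \textbf{finitary} if it arises from the constant presheaf $1$ by finitely many steps.
Under the tower axiom we also allow, finitely many times, an infinite sequence of steps followed by passage to the limit.
\end{defn}

\begin{eg}\label{eg:finitary}
Fix an interpretation of the sorts before $K_j$, and let $W$ be the type of boundaries of $K_j$.
A map $g:Z\to W$ gives an interpretation $x\mapsto\sum_{z:Z}(gz=x)$ of $K_j$, strictly functorially.
If $Z$ is the total space of a family, we recover that family up to natural equivalence, and we identify the two.

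Suppose the later sorts are interpreted as well, and let $V$ be the set of variables of sort $K_j$ in a context $\Gamma$.
A value of $\Gamma$ consists of a tuple $c:V\to Z$ and some remaining data.
The type of these remaining data is strictly the same as for the tuple $1_V$ in the structure pulled back along $c$.
Consequently, to give one datum for each value of $\Gamma$, in a type depending only on the earlier data at the faces of that value, is a step of arity $V$.
In particular the following are finitary, with one step for each sort concerned.
\begin{enumerate}
\item The presheaf $S(Z)$ of interpretations of the later sorts.
\item The presheaf $\Hom(B|Z,N)$, for structures $B$ and $N$.
Here $Z$ lies over the total space $B_j$ of the $j$th sort of $B$, and $B|Z$ has the earlier sorts of $B$, has $j$th sort $Z$, and has its later sorts pulled back from $B$.
\end{enumerate}
\end{eg}

The next lemma is our main tool.
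It is a finite counterpart of the fact that pointwise equivalences between presheaves satisfying descent are equivalences, which is used for instance in \cite{CRS}.

\begin{lem}[Locality]\label{lem:local}
Let $F$ be finitary.
Suppose $F(V,b)$ is contractible whenever $V$ is the arity of one of its steps and $b:V\to W$.
Then every $F(Z,g)$ is contractible.
\end{lem}
\begin{proof}
Let $F_k$ be the stages of $F$, with projections $\mathsf{pr}_k:F\to F_k$, and let $(V_k,Q_k)$ be the step from $F_k$ to $F_{k+1}$.
For $p:F(V_k,b)$, let $q_k(p):Q_k(b,\mathsf{pr}_kp)$ be the value at $1_{V_k}$ of the component of $p$ added by this step.
Then for any $p:F(Z,g)$, that component is strictly $c\mapsto q_k(c^*p)$.

We construct presheaves $T_k$ with contractible values, and strictly natural maps
\[F\xrightarrow{\ \alpha_k\ }T_k\xrightarrow{\ \beta_k\ }F_k\]
whose composite is strictly $\mathsf{pr}_k$.
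Put $T_0\defeq1$ and
\[T_{k+1}(Z,g)\defeq\sum_{t:T_k(Z,g)}\ \prod_{c:V_k\to Z}\ \sum_{q:Q_k(gc,\,\beta_kc^*t)}\ \sum_{p:F(V_k,gc)}\big((\alpha_kp,q_k(p))=(c^*t,q)\big),\]
where the identity type is that of $\sum_{s:T_k(V_k,gc)}Q_k(gc,\beta_ks)$.
Let $\beta_{k+1}$ apply $\beta_k$ to $t$ and retain the components $q$, and let
\[\alpha_{k+1}(p)\defeq\big(\alpha_kp,\ c\mapsto(q_k(c^*p),c^*p,\refl)\big).\]
These maps are well typed and strictly natural because $\alpha_k$ and $\beta_k$ are strictly natural.
Their composite is $\mathsf{pr}_{k+1}$.

Contracting $q$ together with the second component of the identification shows that the factor at $c$ is equivalent to $\sum_{p:F(V_k,gc)}(\alpha_kp=c^*t)$.
This is a fiber of a map between contractible types.
Hence $T_{k+1}(Z,g)$ is contractible.
At a limit stage we take the limit of the $T_k$, which is contractible by the tower axiom.
At the final stage, $F(Z,g)$ is a retract of a contractible type.
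\end{proof}

\begin{lem}\label{lem:relative}
Let $F$ be finitary and $f:X\to W$.
There are finitary presheaves $F_t$, for $t:F(X)$, such that $F(X+Z)\cong\sum_{t:F(X)}F_t(Z)$ strictly and naturally in $Z$.
The arities of $F_t$ are subsets of those of $F$.
\end{lem}
\begin{proof}
We use induction on the stages of $F$.
A map $V\to X+Z$ consists of a subset $U\subseteq V$ and maps $c:U\to Z$ and $d:V\setminus U\to X$.
Thus a step $(V,Q)$ splits into one factor for each $U$.
The factor for $U=\emptyset$ belongs to $F(X)$.
Any other factor is
\[\prod_{c:U\to Z}\ \prod_{d:V\setminus U\to X}Q\big([fd,gc],\,(d+1_U)^*(t,c^*t')\big),\]
where $(t,t')$ denotes the earlier data on $X+Z$.
This is a step of arity $U$.
The decomposition passes to limits.
\end{proof}

\begin{lem}[Descent]\label{lem:descent}
Let $F$ be finitary and $f:X\to W$.
If $F(X+V)\to F(X)$ is an equivalence for every finite set $V$ over $W$, then $f^*:F(W)\to F(X)$ is an equivalence.
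\end{lem}
\begin{proof}
Applying Lemma \ref{lem:local} to each $F_t$ shows that $F(X+Z)\to F(X)$ is an equivalence for all $Z$.
By two-out-of-three, $F$ sends $1+f:X+X\to X+W$ to an equivalence.
But $f$ is a retract of $1+f$ over $W$, with sections $\inr$ and retractions $[1,1]$ and $[f,1]$.
\end{proof}

\section{Stability}\label{sec:stability}

Stability refers to all covers, most of which have no section.
It can nevertheless be tested on duplications.

\begin{thm}\label{thm:dup}
Suppose that for all $j\le i\le r$, duplicating an element of sort $K_j$ in a model univalent above $i$ preserves indiscernibility at $i$.
Then the theory is stable.
\end{thm}
\begin{proof}
We prove stability at $i$ by downward induction, so Lemma \ref{lem:transfer} applies to $i$-covers.
Let $p:A\to B$ be an $i$-cover onto a model $B=(B_{\le i},m)$ univalent above $i$.
By Lemma \ref{lem:factor} we may assume that $p$ is an elementary $j$-cover for some $j\le i$, so that $A=B|A_j$.
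Put $K\defeq K_i$ and fix $a,b:A_K(x)$.

For $f:C\to B_{\le i}$ and $z:C(\partial K)$ over $px$, let $\Ind(C,z)$ be the type
\[f^*\y(pa)=f^*\y(pb)\quad\text{in }\Ext_{(C,f^*m)}(z).\]
This is contravariant in $(C,z)$, and we must show that $\Ind(B_{\le i},px)\to\Ind(A_{\le i},x)$ is an equivalence.
If $f$ is surjective at every sort, then $(C,f^*m)$ is a model univalent above $i$.
Moreover $pa$ and $pb$ merely lift to elements over $z$, whose type of indiscernibilities is $\Ind(C,z)$.
The hypothesis therefore gives:
\begin{itemize}
\item[($*$)] If $f$ is surjective at every sort, then $\Ind$ inverts every finite composite of duplications $(C',z')\to(C,z)$, and hence every section of it taking $z$ to $z'$.
\end{itemize}

Let $U$ be the set of variables of sort $K_j$ in $\partial K$, which is empty if $j=i$.
The boundary $px$ gives a map $U\to B_j$.
For $Z$ over $B_j$, put $C_Z\defeq B_{\le i}|(U+Z)$.
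Then $px$ has a tautological lift $z$ to $C_\emptyset$, and thus to every $C_Z$, in which each variable in $U$ takes itself as value.
Put $G(Z)\defeq\Ind(C_Z,z)$.

We claim that $G$ is finitary, when identifications are written out as isomorphisms.
The new elements of $C_Z[z]$ lie over the summand $C_\emptyset(\partial K)$ of $C_Z(\partial K)$, so they do not depend on $Z$.
An element of $G(Z)$ assigns an equivalence to each boundary of a later sort that involves a new element.
Divide these boundaries into finitely many cases for each sort, according to which variables are new and which variables of sort $K_j$ lie in $Z$.
As in Example \ref{eg:finitary}, each case is a step whose arity is the latter set of variables.

A map from a finite set $V$ to $B_j$ merely lifts to $A_j$.
Given a lift, $C_{A_j}\to C_{A_j+V}$ is a section of a composite of duplications.
So $G(A_j+V)\to G(A_j)$ is an equivalence by ($*$).
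By Lemma \ref{lem:descent}, $\Ind$ inverts the top map of the commutative square
\[\begin{array}{ccc}
(C_{A_j},z)&\longrightarrow&(C_{B_j},z)\\
\downarrow&&\downarrow\\
(A_{\le i},x)&\longrightarrow&(B_{\le i},px).
\end{array}\]
The vertical maps are the composites of duplications of the entries of $x$ and of $px$ indexed by $U$.
By ($*$) it inverts these too, and hence the bottom map.
\end{proof}

\begin{eg}\label{eg:magmoid}
A \emph{unital magmoid} is a precategory without the associativity law.
Use the sorts $O,A,T,I$ with $r=1$, and allow further sorts consisting of mere propositions.
Every theory of such structures is stable.

Indeed, for a duplication $\pi:M_c\to M$, the map $\pi^*:(\pi a\asymp\pi b)\to(a\asymp b)$ of sets has the retraction $\iota^*$.
An element of $a\asymp b$ consists of bijections $\phi,\psi,\xi$ as in Theorem \ref{thm:nomodel} which preserve the relations.
Put $e\defeq\phi_{\pi a}(1)$ and $e'\defeq\psi_{\pi a}(1)$.
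Preservation of $T$ and the unit laws force
\[\phi_x(f)=e\circ f,\qquad\psi_y(g)=g\circ e',\qquad\xi(h)=e\circ(h\circ e').\]
Since $\iota^*$ retains $e$ and $e'$, it is injective, so $\pi^*$ is a bijection.

This includes duploids, with shifts required merely to exist.
Their univalence condition in \cite{Szilvasy} is the one given by indiscernibility, so Theorem \ref{thm:main} will supply the completion left open there.
\end{eg}

A second test uses an explicit description of the indiscernibilities.
Let $K\defeq K_i$, and extend $\partial K$ first by two variables $a,b$ of sort $K$ and then by some variables of later sorts.
Let $\Iso_M(a,b)$ be the type of values of these last variables satisfying some mere property that is preserved and reflected by $i$-covers between models.
An element $e:\Iso_M(a,a)$ can be read as an element of $\Iso_{M_a}(\ast,a)$.
Transporting it gives a map
\[\mathsf{ev}_e:(a\asymp b)\to\Iso_{M_b}(\ast,a)\simeq\Iso_M(b,a).\]

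\begin{lem}\label{lem:iso}
Suppose that for every model $M$ univalent above $i$ and every $a:M_K(x)$, there merely exists $e$ such that $\mathsf{ev}_e$ is an equivalence for all $b$.
Then the theory is stable at $i$.
\end{lem}
\begin{proof}
The condition on $e$ says that $\sum_{u:\Rep_M(x)}\Iso_u(\ast,a)$ is contractible.
So if it holds for one $e$, it holds for all.
Let $p:A\to B$ be an $i$-cover onto a model univalent above $i$.
Then $p$ induces equivalences $\Iso_A(b,a)\simeq\Iso_B(pb,pa)$.
For $e:\Iso_A(a,a)$, path induction in $\Rep_B(px)$ shows that the composite
\[(pa\asymp pb)\to(a\asymp b)\xrightarrow{\mathsf{ev}_e}\Iso_A(b,a)\simeq\Iso_B(pb,pa)\]
is $\mathsf{ev}_{pe}$.
Thus the first map is an equivalence by two-out-of-three, provided the hypothesis applies to $A$.
It does by Lemma \ref{lem:transfer}, given stability at $i+1,\dots,r$; we include this in the hypothesis of the lemma, which is always applied by downward induction on $i$.
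\end{proof}

\begin{eg}
For categories with all five sorts completed, the computations of \cite[\S2]{HSIP} verify the hypothesis at each sort in turn.
The type $\Iso$ is $1$ at the sorts $T,I,E$, is $E$ at the sort $A$, and is the type of isomorphisms at $O$.
\end{eg}

\section{The Yoneda lemma}\label{sec:yoneda}

Throughout this section we fix a stable theory, a sort $K\defeq K_i$ with $i\le r$, and a model $M$ univalent above $i$.
The sorts before $K$ will not vary.
Write $X\defeq M_K$, and let $m:S(X)$ be the later sorts, where $S$ is the finitary presheaf over $M(\partial K)$ of Example \ref{eg:finitary}.
Write $\widehat X(x)\defeq\Rep_M(x)$.
For $g:Z\to M(\partial K)$ and a family $Y$, we abbreviate $\prod_{z:Z}Y(gz)$ to $Y^Z$.

We now adjoin many elements at once.
Let $\Ext(Z)\defeq S_m(Z)$ be the type of elements of $S(X+Z)$ restricting to $m$.
This is finitary by Lemma \ref{lem:relative}.
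For $a:X^Z$, put $\y a\defeq[1,a]^*m:\Ext(Z)$, and let $\Rep(Z)$ be the image of this map.
When $Z$ is one point over $x$, we recover $\Ext_M(x)$ and $\widehat X(x)$.

\begin{lem}\label{lem:tuples}
For a finite set $V$, restriction to the points of $V$ is an equivalence $\Rep(V)\to\widehat X^V$.
\end{lem}
\begin{proof}
This is trivial for $V$ empty.
Suppose we add to $V$ a point over $x$.
Regard $u:\Rep(V)$ as a structure with $i$th sort $X+V$, and let $R_u$ be the image of $\y\circ\inl:X(x)\to\Ext_u(x)$.
As subtypes of $\Ext(V+1)\simeq\sum_{u:\Ext(V)}\Ext_u(x)$, we have
\[\Rep(V+1)=\sum_{u:\Rep(V)}R_u,\]
since both consist of the extensions merely of the form $\y(b,a)$ with $b:X^V$ and $a:X(x)$.
So it suffices to show that the restriction $\rho_u:R_u\to\widehat X(x)$ is an equivalence.

This is a mere proposition, so we may assume $u$ is $\y b$.
Then $p\defeq[1,b]$ is an $i$-cover $u\to M$, and $R_u=\Rep_u(x)$ by \eqref{eq:py}.
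By stability $p^*:\widehat X(x)\to R_u$ is an equivalence, and $\rho_u\circ p^*$ is the identity.
\end{proof}

If the signature is finite, choose $d\ge1$ bounding the number of variables of sort $K$ in any boundary, and call the sets $\{1,\dots,k\}$ with $k\le d$ \emph{admissible}.
If it is infinite, all these sets are admissible.

\begin{defn}
An extension $u:\Ext(Z)$ is \textbf{locally representable} if $c^*u$ lies in $\Rep(V)$ for every admissible $V$ and $c:V\to Z$.
We write $\Loc(Z)$ for the type of such extensions.
\end{defn}

\begin{thm}[The Yoneda lemma]\label{thm:yoneda}
Restriction to points is an equivalence
\[\chi:\Loc(Z)\to\widehat X^Z,\]
natural in $Z$.
\end{thm}
\begin{proof}
Naturality is immediate.
An element $g:\widehat X^Z$ places $Z$ over the total space of $\widehat X$.
The fiber of $\chi$ over $g$ is equivalent to
\[F(Z,g)\defeq\sum_{u:\Ext(Z)}\Big(\prod_{z:Z}(z^*u=gz)\Big)\times\prod_{V\text{ admissible}}\ \prod_{c:V\to Z}\big(c^*u\in\Rep(V)\big).\]
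This is a finitary presheaf over that total space, and its arities are admissible up to renaming.
For admissible $V$ we have $\Loc(V)=\Rep(V)$, so $F(V,g)$ is contractible by Lemma \ref{lem:tuples}.
Now apply Lemma \ref{lem:local}.
\end{proof}

\section{The Rezk completion}\label{sec:rezk}

We first complete a single sort.
The identity of $\widehat X$ corresponds under the Yoneda lemma to a structure on $X+\widehat X$, and the completion is its restriction to the second summand.

\begin{lem}\label{lem:onesort}
Let $M$ be a model of a stable theory, univalent above $i\ge1$.
The type of elementary $i$-covers $M\to M'$ with $M'$ univalent at $i$ is contractible.
\end{lem}
\begin{proof}
We use the notation of \S\ref{sec:yoneda}.
An elementary $i$-cover out of $M$ consists of a family $Y$, a fiberwise surjection $q:X\to Y$, an element $m':S(Y)$, and $\theta:q^*m'=m$.
From these data we form
\[u\defeq\theta_*([q,1]^*m'):\Ext(Y),\qquad \omega:(1+q)^*u=\y(1_X).\]
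Here $\omega$ is an identification in $\Ext(X)$, defined by induction on $\theta$ from the strict equality of $(1+q)^*[q,1]^*m'$ and $[1,1]^*q^*m'$.
Conversely, any pair $(u,\omega)$ of this type yields a pair $(m',\theta)$ by restricting along $\inr$.
By induction on $\theta$, this recovers the pair we began with.

The extension $u$ is locally representable: a finite tuple in $Y$ is merely of the form $qa$, and then $\omega$ identifies $(qa)^*u$ with $\y a$.
Moreover, $\chi(u)$ is the composite
\[Y(x)\xrightarrow{\ \y\ }\Rep_{M'}(x)\xrightarrow{\ q^*\ }\widehat X(x).\]
The first map is surjective.
The second is an equivalence by Lemma \ref{lem:transfer} and stability.
Hence \emph{$M'$ is univalent at $i$ if and only if $\chi(u)$ is an equivalence}.

Let $D$ be the type of quadruples $(Y,u,q,\omega)$ such that $u:\Loc(Y)$ and $\chi(u)$ is an equivalence, with $q:X\to Y$ and $\omega$ as above.
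By Theorem \ref{thm:yoneda}, the pair $(Y,u)$ amounts to a family with an equivalence to $\widehat X$.
By the same theorem, $(q,\omega)$ amounts to a map $q$ with $\chi(u)\circ q=\y$.
Thus $D$ is contractible, and $q$ is automatically surjective.
Each cover in the statement gives an element of $D$ from which it can be recovered, so any two such covers are equal.

For existence, take $(Y,u,q,\omega):D$ and put $m'\defeq\inr^*u$.
Pull $u$ back along the two maps
\[[\inl,\inl,\inr],\ [\inl,\inr\circ q,\inr]:\ X+X+Y\to X+Y\]
to obtain $u_1,u_2:\Ext(X+Y)$.
The extension $u_2$ is a restriction of $u$, so it is locally representable.
So is $u_1$: an admissible tuple in $X+Y$ consists of tuples $a$ in $X$ and $c$ in $Y$, and if $c^*u=\y b$, then $u_1$ restricts to $\y(a,b)$.
Both $\chi(u_1)$ and $\chi(u_2)$ equal $[\y,\chi(u)]$, so $u_1=u_2$.

Restricting this identification to the last two summands gives $u=[q,1]^*m'$ in $S(X+Y)$.
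Since $S(X+Y)\cong\sum_{t:S(X)}S_t(Y)$, this amounts to some $\theta:q^*m'=m$ with $\theta_*([q,1]^*m')=u$.
So $(Y,q,m',\theta)$ is an elementary $i$-cover whose associated extension is $u$.
As $\chi(u)$ is an equivalence, its codomain is univalent at $i$.
\end{proof}

Univalent categories are characterized by inverting weak equivalences \cite[Theorem 8.9]{AKS}.
For general structures this is a separate condition.

\begin{defn}
A structure $N$ is \textbf{complete} if for every cover $p:A\to B$, the map $(-\circ p):\Cov(B,N)\to\Cov(A,N)$ is an equivalence.
\end{defn}

\begin{lem}\label{lem:complete}
Let $N$ be complete.
\begin{enumerate}
\item Every cover from $N$ to a complete structure is an isomorphism.
\item If $f:A\to N$ is an $i$-cover, then $f^*\circ\y:N_{K_i}(fx)\to\Ext_A(x)$ is an embedding for all $x$.
In particular, $N$ is univalent.
\item If $B$ is univalent above $i$, then every cover $B\to N$ is an $i$-cover.
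\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $h:N\to N'$ be such a cover.
Completeness of $N$ gives a cover $k$ with $kh=1$.
Then $hkh=h$, so $hk=1$ by completeness of $N'$.

(ii) By \eqref{eq:py} and surjectivity, every value of $f^*\circ\y$ is merely of the form $\y a$.
So it suffices to show that the fiber over $\y a$ is contractible.
An element of this fiber consists of $e:N_{K_i}(fx)$ and an identification of $\y a$ with $f^*\y e$.
By univalence, this is the same as an $i$-cover $g:A_a\to N$ with $g\iota=f$, where $e=g(\ast)$.

Now every cover $g:A_a\to N$ is an $i$-cover.
For by completeness $g=hf\pi$ for some cover $h:N\to N$, and $h$ is an isomorphism by (i).
Using completeness again, the fiber is therefore
\[\sum_{g:\Cov(A_a,N)}(g\iota=f)\ \simeq\sum_{g':\Cov(A,N)}(g'\pi\iota=f),\]
which is contractible since $\pi\iota=1$.
Taking $f\defeq1_N$ shows that $N$ is univalent.

(iii) Suppose $f:B\to N$ is a $k$-cover with $k>i$.
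At the sort $K_k$ we have $\y=(f^*\circ\y)\circ f$, where $\y$ and $f^*\circ\y$ are embeddings.
So $f$ is a surjective embedding at $K_k$, hence a $(k-1)$-cover.
Now descend from $k=r$.
\end{proof}

\begin{thm}\label{thm:main}
For any theory, the following are equivalent.
\begin{enumerate}
\item For every model $M$, the type of univalent structures $\widehat M$ equipped with a cover $M\to\widehat M$ is contractible.
\item Every model merely has a cover onto a complete structure.
\item The theory is stable.
\item For all $j\le i\le r$, duplicating an element of sort $K_j$ in a model univalent above $i$ preserves indiscernibility at $i$.
\end{enumerate}
When these hold, a model is univalent if and only if it is complete, and every cover between univalent models is an isomorphism.
\end{thm}
\begin{proof}
Conditions (iii) and (iv) are equivalent by Theorem \ref{thm:dup}.

Assume (iii), and let $C_i(M)$ be the type of $i$-covers from $M$ to a univalent structure.
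We show by induction on $i$ that $C_i(M)$ is contractible for every model $M$ univalent above $i$; the case $i=r$ is (i).
The case $i=0$ is clear, since $0$-covers are isomorphisms.
For $i\ge1$, Lemma \ref{lem:factor} writes $C_i(M)$ as the sum of the types $C_{i-1}(M')$ over all elementary $i$-covers $M\to M'$.
By Lemma \ref{lem:transfer}, each $M'$ is univalent above $i$, and it is univalent at $i$ if $C_{i-1}(M')$ is inhabited.
Conversely, if $M'$ is univalent at $i$, then $C_{i-1}(M')$ is contractible by induction.
So $C_{i-1}(M')$ is equivalent to the mere proposition that $M'$ is univalent at $i$, and Lemma \ref{lem:onesort} applies.

Assume (i).
We show that every univalent model $N$ is complete, which gives (ii).
Let $p:A\to B$ be a cover.
We may assume $\Cov(A,N)$ is inhabited, so that $A$ and $B$ are models.
Precomposition with $p$ gives a map
\[\sum_{N'\text{ univalent}}\Cov(B,N')\ \to\sum_{N'\text{ univalent}}\Cov(A,N')\]
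between contractible types.
It is therefore an equivalence on each fiber, in particular at $N$.

Assume (ii), and let $p:A\to B$ be an $i$-cover onto a model univalent above $i$.
We may assume given a cover $f:B\to N$ with $N$ complete.
By Lemma \ref{lem:complete}(iii), $f$ is an $i$-cover.
By Lemma \ref{lem:complete}(ii), both the first map and the composite in
\[N_{K_i}(fpx)\xrightarrow{\ f^*\circ\y\ }\Rep_B(px)\xrightarrow{\ p^*\ }\Rep_A(x)\]
are embeddings, and by \eqref{eq:py} both are surjective.
So $p^*$ is an equivalence, which is (iii).

The final claims follow from the proof of (i)$\Rightarrow$(ii) and Lemma \ref{lem:complete}.
\end{proof}

We call $\widehat M$ the \textbf{Rezk completion} of $M$.
The structures which merely cover a complete structure form a theory, so they form the largest stable theory over the given signature.

\begin{rmk}\label{rmk:size}
Each use of Lemma \ref{lem:onesort} raises the universe level by at most one, so $\widehat M$ lives at most $r$ universes above $M$.
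Condition (i) is to be read in any universe at least that large.
If the universes are closed under pushouts, no increase is needed.
In that case the image of a map from a small type to a type with essentially small identity types is essentially small \cite{Rijke}, and this applies to $\y$ by univalence.
\end{rmk}

The universal property above concerns covers.
Whether it extends to all morphisms can again be tested on duplications.

\begin{thm}\label{thm:hom}
Fix a theory and a structure $N$.
Then $\Hom(-,N)$ inverts all covers between models if and only if it inverts all duplications of models.
\end{thm}
\begin{proof}
Suppose it inverts duplications.
By Lemma \ref{lem:factor}, we need only treat an elementary $j$-cover $A\to B$.
A finite set $V$ over $B_j$ merely lifts to $A_j$, making $A\to B|(A_j+V)$ a section of a composite of duplications.
So Lemma \ref{lem:descent} applies to the finitary presheaf $\Hom(B|Z,N)$.
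\end{proof}

\begin{eg}
Stability does not imply this condition.
Take a sort $X$ and a sort $P(x)$, with $r=2$ and no axioms.
The theory is stable, since $a\asymp b$ is $P(a)\simeq P(b)$.
Let $M$ have two points, with $P$ empty, and suppose $M\to R$ were initial among morphisms to univalent structures.
Mapping to one point with $P$ empty shows that $P$ is empty on $R$, so any two points of $R$ are equal.
But $M$ also maps injectively to the univalent structure with two points of which exactly one satisfies $P$.
So no such $R$ exists.
\end{eg}

\section{Higher categories}\label{sec:higher}

We now take the signature of semisimplicial types, with a sort $A_k$ of $k$-simplices depending on the boundary of a $k$-simplex, and $r=1$.
Fix $1\le n\le\infty$.
For finite $n$ we keep only $A_0,\dots,A_{n+1}$ and regard all higher sorts as the unit type.
The tower axiom is thus needed only for $n=\infty$.

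We recall some facts from \cite{CK,ACKS}, which follow ideas of Harpaz \cite{Harpaz}.
A semisimplicial type is \emph{semi-Segal} if every inner horn has a contractible type of fillers.
Equivalently, restricting a simplex to its spine of consecutive edges is an equivalence.
Filling 2-dimensional horns defines a composition of edges with $A_2(f,g,h)\simeq(g\circ f=h)$, and 3-dimensional horns make it associative.
An edge is \emph{invertible} if precomposition and postcomposition with it are equivalences.
We write $a\cong b$ for the type of invertible edges.
Our treatment of identities is that of Kraus \cite{Kraus}.

\begin{defn}
An \textbf{$(n,1)$-precategory} is a semi-Segal type in which every object $a$ has an edge $1_a:a\cong a$ with $1_a\circ1_a=1_a$, and in which, for finite $n$, each $A_1(a,b)$ is an $(n-1)$-type.
A \textbf{functor} is a morphism preserving invertible edges.
A functor $F:A\to B$ is a \textbf{weak equivalence} if it is an equivalence at the sort of edges, and for each $b:B_0$ there merely exists $a:A_0$ with $Fa\cong b$.
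\end{defn}

The unit laws follow by cancelling $1_a$.
For invertible $e$ we then have $(e\circ e=e)\simeq(e=1_a)$, so having an identity at $a$ is a mere proposition.
It follows that the $(n,1)$-precategories form a theory, and that functors preserve identities.
For $n=1$ we recover the definitions of \cite{AKS}.

An edge is invertible just when it has a two-sided inverse.
Thus for any $Z\to B_0$, the pullback $B|Z$ is again an $(n,1)$-precategory, and its invertible edges are those invertible in $B$.
By the spine condition, a weak equivalence $A\to B$ is an equivalence at every sort above the objects, so it identifies $A$ with $B|A_0$.

The next two lemmas are type-theoretic forms of standard simplicial arguments.

\begin{lem}\label{lem:outer}
In a semi-Segal type, a horn $\Lambda^k_0$ with $k\ge2$ whose edge $01$ is invertible has a contractible type of fillers.
The dual holds for $\Lambda^k_k$.
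\end{lem}
\begin{proof}
Fix the invertible edge, and let $D\subseteq\Delta^k$ be its union with the face $\{0,2,\dots,k\}$.
By the spine condition, maps out of $\Delta^k$ are given by edges $f_{12},f_{23},\dots$, and maps out of $D$ by edges $f_{02},f_{23},\dots$.
Restriction sends $f_{12}$ to $f_{12}\circ f_{01}$, so it is an equivalence.

On the other hand, $\Lambda^k_0$ is obtained from $D$ by attaching the faces $\{0,1\}\cup V$, for nonempty proper subsets $V$ of $\{2,\dots,k\}$ in order of size.
Each is attached along its $0$th horn and has dimension less than $k$.
By induction, restriction from $\Lambda^k_0$ to $D$ is an equivalence too, and we conclude by two-out-of-three.
\end{proof}

For a finite poset $Q$, let $\langle Q\rangle$ be the semisimplicial set of its nonempty strictly increasing chains.
For an $(n,1)$-precategory $A$, define a structure $PA$ whose $k$-simplices are the maps $\langle[k]\times[1]\rangle\to A$ sending each edge $(j,0)<(j,1)$ to an invertible one.
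The boundary of such a simplex is its restriction to the chains that do not project onto $[k]$.
Restriction to the two ends gives morphisms $s,t:PA\to A$, natural with respect to functors.

\begin{lem}\label{lem:prism}
The morphisms $s$ and $t$ are equivalences at every sort above the objects.
\end{lem}
\begin{proof}
Let $k\ge1$.
The chains projecting onto $[k]$ are
\begin{align*}
\sigma_j&\defeq(0,0)\cdots(j,0)(j,1)\cdots(k,1)&&(0\le j\le k),\\
\tau_j&\defeq(0,0)\cdots(j-1,0)(j,1)\cdots(k,1)&&(0\le j\le k+1).
\end{align*}
Faces $j$ and $j+1$ of $\sigma_j$ are $\tau_j$ and $\tau_{j+1}$, and its other faces lie in the boundary.
A fiber of $s$ is the type of extensions of given values on the boundary and on $\tau_{k+1}$.
Attach $\sigma_k,\dots,\sigma_0$ in turn, $\sigma_j$ along its $j$th horn.
These horns are inner except for the last, to which Lemma \ref{lem:outer} applies.
So the fiber is contractible.
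The case of $t$ is dual.
\end{proof}

Suppose given $f,g:Z\to A_0$ and edges $h_z:fz\cong gz$.
Pulling $PA$ back along $h$ gives a span $f^*A\leftarrow h^*PA\to g^*A$ of isomorphisms which are the identity on $Z$.
Hence we obtain an identification $\bar h:f^*A=g^*A$ in $S(Z)$, compatible with restriction in $Z$.
The case $k=1$ of the proof shows that transport along $\bar h$ takes an edge $v:fz\to fz'$ to an edge $v'$ with
\begin{equation}\label{eq:square}
v'\circ h_z=h_{z'}\circ v.
\end{equation}

\begin{thm}\label{thm:higher}
Let $1\le n\le\infty$.
The theory of $(n,1)$-precategories is stable, and a model is univalent exactly when the canonical maps $(a=b)\to(a\cong b)$ are equivalences.
Hence every $(n,1)$-precategory $A$ has a weak equivalence $A\to\widehat A$ to a univalent one, and the type of such completions is contractible.
\end{thm}
\begin{proof}
Write $A=(X,m)$ and fix $a:X$.
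We claim that the type of pairs $(u,e)$, with $u:\Rep_A$ and $e:\ast\cong a$ in $u$, is contractible.
It contains $(\y a,1_a)$, and it is a subtype of
\[\sum_{w:S(X+1)}(m=\inl^*w)\times w_1(\ast,a).\]
So it suffices to identify all its elements with one fixed element of this larger type.

Given $(u,e)$, we may take $u$ to restrict strictly to $m$.
It is an $(n,1)$-precategory, being merely a duplication.
Define $h_x\defeq1_x$ for $x:X$, and $h_\ast\defeq e$.
This gives $\bar h:u=[1,a]^*m$ in $S(X+1)$.
The restriction of $\bar h$ to $X$ is the loop $\theta:m=m$ determined by the identity edges of $A$, which does not depend on $(u,e)$.
By \eqref{eq:square}, $\bar h$ transports $e$ to an edge $e'$ with $e'\circ e=1_a\circ e$, so $e'=1_a$.
Therefore
\[(u,\refl,e)=([1,a]^*m,\theta,1_a),\]
which proves the claim.

It follows that $\mathsf{ev}_{1_a}:(a\asymp b)\to(b\cong a)$ is an equivalence.
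This gives the description of univalence, and stability follows from Lemma \ref{lem:iso}.
Weak equivalences to a univalent model are the same as covers, so the last statement is Theorem \ref{thm:main}.
\end{proof}

It remains to prove the universal property for arbitrary functors.
For an $(n,1)$-precategory $N$, let $N^{[k]}$ be the structure whose $j$-simplices are the maps $\langle[j]\times[k]\rangle\to N$.
Call one of its edges \emph{marked} if its components at the $k+1$ vertices of $[k]$ are invertible.
Let $(N^A)_k$ be the type of morphisms $A\to N^{[k]}$ sending invertible edges to marked ones.
Thus $(N^A)_0$ is the type of functors, $(N^A)_1$ is the type of natural transformations together with their source and target, and so on.

\begin{thm}\label{thm:higher-up}
Let $1\le n\le\infty$, let $A\to B$ be a weak equivalence of $(n,1)$-precategories, and let $N$ be a univalent one.
Then $(N^B)_k\to(N^A)_k$ is an equivalence for every $k$.
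\end{thm}
\begin{proof}
By univalence, $s,t:PN\to N$ are equivalences on objects, so they are isomorphisms by Lemma \ref{lem:prism}.
Put $L\defeq N^{[k]}$, and define $PL$ using the marked edges.
Then $PL\cong(PN)^{[k]}$, since the $j$-simplices of both are the maps $\langle[j]\times[k]\times[1]\rangle\to N$ that invert the edges in the last direction.
Hence $s,t:PL\to L$ are isomorphisms.
The automorphism $\kappa\defeq ts^{-1}$ of $L$ is induced by one of $N$, so it preserves and reflects marked edges.

Suppose $C$ is an $(n,1)$-precategory and $h:C\to PC$ is a morphism with $sh=1$.
Any $g:(N^C)_k$ induces $Pg:PC\to PL$, and $s\circ Pg\circ h=g$.
Therefore
\begin{equation}\label{eq:kappa}
g\circ t\circ h=t\circ Pg\circ h=\kappa\circ g.
\end{equation}

Now put $F(Z)\defeq(N^{B|Z})_k$, a presheaf over $B_0$.
It is finitary by Example \ref{eg:finitary}, with one further step for the condition on edges.
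By Lemma \ref{lem:descent}, it suffices to show that for a finite set $V$ over $B_0$, the inclusion $\iota:A\to C\defeq B|(A_0+V)$ induces an equivalence.
By essential surjectivity we may assume given an invertible edge from each point of $V$ to an object of $A$.
Together with the identities of $A$, these edges give a section of $s:PC\to C$ on objects.
By Lemma \ref{lem:prism}, it extends to a morphism $h:C\to PC$ with $sh=1$.

Since $th$ takes objects to $A$, we have $th=\iota\rho$ for a morphism $\rho:C\to A$, which is a functor by \eqref{eq:square}.
Also $h$ restricts to $h':A\to PA$ with $sh'=1$ and $th'=\rho\iota$.
By \eqref{eq:kappa}, precomposition with $\iota\rho$ and precomposition with $\rho\iota$ both agree with postcomposition with $\kappa$.
Both are therefore equivalences, and hence so is precomposition with $\iota$.
\end{proof}

For $n=1$ and $k=0,1$, this is \cite[Theorem 8.4]{AKS}.

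\section{Conclusions and further work}

The scope of the Rezk completion among dependently sorted structures can be summarized as follows.
\begin{itemize}
\item For arbitrary structures, both existence and uniqueness fail.
\item They hold together precisely in the stable theories, and stability can be tested by duplicating one element.
The same test decides whether a completion is universal for all morphisms.
\item The stable theories include $(n,1)$-categories for every $n\le\infty$, as well as structures whose composition is not associative.
\end{itemize}
We have not verified stability for $(\infty,d)$-categories with $d\ge2$, where several sorts must be completed.
Our induction starts from the last sort to be completed, so it does not treat infinitely many such sorts at once, as weak $\omega$-categories would require.
Nor do our positive results cover the more general functorial signatures of \cite{UP}, whose arities need not be finite.
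Finally, the proofs given here have not been checked in a proof assistant.

\end{document}
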